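# A short proof of the sharp circular colouring bounds for signed bipartite planar and signed 2-degenerate graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kardoš, Narboni, Naserasr and Wang determined the largest circular chromatic number of a signed simple graph on $n$ vertices that is bipartite and planar, or that is 2-degenerate. We give a short, self-contained proof of both results, including sharpness. After switching, we arrange the vertices in a row from which an explicit formula gives the colouring. The row is found greedily. The planar case rests on the fact that two arcs in a half-plane with interlacing ends must cross.

## 1. Introduction

All graphs are finite and simple. A *signed graph* $(G,\sigma)$ is a graph with a map $\sigma:E(G)\to\{+1,-1\}$. Following Naserasr, Wang and Zhu [8], a *circular $r$-colouring* maps the vertices to a circle of circumference $r$ so that the colours of the ends of an edge are at distance

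- at least $1$ if the edge is positive;
- at most $r/2-1$ if the edge is negative.

The second condition says that each colour is at distance at least $1$ from the antipode of the other. The *circular chromatic number* $\chi_c(G,\sigma)$ is the infimum of the $r\ge1$ for which such a colouring exists.

*Switching* by a map $s:V(G)\to\{\pm1\}$ replaces $\sigma(uv)$ by $s(u)s(v)\sigma(uv)$. It preserves $\chi_c$: move the colour of each $v$ with $s(v)=-1$ to its antipode.

**Theorem** (Kardoš, Narboni, Naserasr and Wang [5]). *Let $(G,\sigma)$ be a signed graph on $n\ge2$ vertices.*

**(a)** *If $G$ is bipartite and planar, then*
$$\chi_c(G,\sigma)\le 4-\frac{4}{\lfloor (n+2)/2\rfloor}.$$

**(b)** *If $G$ is 2-degenerate, then*
$$\chi_c(G,\sigma)\le 4-\frac{2}{\lfloor (n+1)/2\rfloor}.$$

*Both bounds are attained for every $n\ge2$.*

For $n=1$ we trivially have $\chi_c=1$. Both bounds have the form $4k/(k+1)$, where
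$$
k=\lfloor n/2\rfloor\ \text{ in (a)},\qquad k=\text{the largest odd integer at most } n\ \text{ in (b)}. \tag{1}
$$

### Previous proofs

Naserasr, Wang and Zhu [8] showed that the supremum of $\chi_c$ on each class is $4$.

The proof of (a) in [5] first shows that three graph operations preserve the property $\chi_c<4$, by rescaling the circle and inserting a short interval. It then applies the bipartite folding lemma to a minimum counterexample and analyses its separating 4-cycles. Finally, the tight-cycle theorem of [8] converts $\chi_c<4$ into the stated bound. Part (b) uses the first operation and the tight-cycle theorem. Sharpness is proved through Hamiltonian tight cycles and indicator computations from [8].

Recently Naserasr [7], building on work of Jafari and of Alon, Bucić and Davies, proved that signed planar graphs of negative girth at least $\ell\ge3$ satisfy $\chi_c<2\ell/(\ell-2)$. He uses the opposite sign convention, which makes no difference for bipartite graphs. Taking $\ell=4$ gives another proof that $\chi_c<4$ in case (a). This much more general theorem uses distributions on spanning trees, energy minimisation, fractional tree packing and splitting-off.

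### What is new

The theorem and its extremal examples are known. The contribution here is the proof, which uses none of the tools above and assumes only elementary facts about plane drawings.

Both upper bounds come directly from one integer formula (Lemma 1), without first proving $\chi_c<4$. A single vertex-deletion induction (Lemma 2) replaces the folding lemma, the graph operations and the analysis of separating cycles. Both lower bounds come from one interval estimate (Lemma 5).

Some of the ideas have antecedents. The vertex order in Lemma 2 was suggested by Bernstein's orders without alternating closed trails [1]. Its existence is implicit in the two-page book embeddings of quadrangulations [2, 3], and we prove it from scratch. The link between strict bounds on circular parameters and acyclic or, dually, strongly connected orientations is well known; see [6] for signed graphs. Strongly connected orientations with parity constraints were studied by Frank and Király [4]. No result of these papers is used below.

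## 2. Colouring from a row

A *layout* of a signed graph consists of a partition of its vertices into two sets $A,B$, possibly empty, and an arrangement of all the vertices in a row, such that

> an edge is positive if and only if its left end is in $A$ and its right end is in $B$.

The layout is *bipartite* if every edge joins $A$ to $B$.

**Lemma 1.** *A signed graph on $n\ge2$ vertices with a bipartite layout satisfies the bound in (a). One with any layout satisfies the bound in (b).*

*Proof.* Take the corresponding $k$ from (1). Cut the row into maximal blocks of consecutive vertices from the same set, and number the blocks $1,2,\dots$ from left to right. Let $p(v)$ be the number of the block containing $v$. Colour on the circle $\mathbb R/4k\mathbb Z$ by
$$
f(v)=\begin{cases}p(v),& v\in A,\\ p(v)+k,& v\in B.\end{cases}
$$

Let $uv$ be an edge with $u$ to the left of $v$, and put $d=p(v)-p(u)$, so that $0\le d\le n-1$. If $u$ and $v$ lie in different sets, then $d$ is odd. Since $n-1\le 2k$, this gives $1\le d\le 2k-1$. If they lie in the same set, then $d$ is even and we are in case (b). Since $n-1\le k$ and $k$ is odd, this gives $d\le k-1$. The possibilities are therefore:

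| ends | sign | $f(v)-f(u)$ |
|---|---|---|
| $u\in A,\ v\in B$ | positive | $d+k\in[k+1,\,3k-1]$ |
| $u\in B,\ v\in A$ | negative | $d-k\in[1-k,\,k-1]$ |
| same set | negative | $d\in[0,\,k-1]$ |

So the ends of a positive edge are at distance at least $k+1$, and those of a negative edge are at distance at most $k-1=2k-(k+1)$. Dividing all lengths by $k+1$ gives a circular $\frac{4k}{k+1}$-colouring. ∎

It remains to find layouts after switching.

## 3. Bipartite planar graphs

Let $G$ be bipartite with parts $A$ and $B$. Consider a crossing-free polygonal drawing of $G$ in the closed upper half-plane that meets the $x$-axis only in vertices. Call these vertices *roots*. The drawing is *good* if every root in $A$ lies to the left of every root in $B$. Every bipartite planar graph has a good drawing, namely one without roots.

If a non-root vertex is joined to the axis by an arc that otherwise avoids the drawing, we can *pull* it along the arc and make it a root. Its edges trail alongside the arc, as in the contraction of an edge, and no crossing arises.

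**Lemma 2.** *Let $(G,\sigma)$ have a good drawing, and let a sign $t(v)\in\{\pm1\}$ be prescribed at each root $v$. Then there are a linear order $\prec$ on $V(G)$, a map $s:V(G)\to\{\pm1\}$ and an extension $t:V(G)\to\{\pm1\}$ such that*
$$
\sigma(uv)=s(u)\,t(v)\qquad\text{for every edge } uv \text{ with } u\prec v. \tag{2}
$$

*Proof.* We use induction on $|V(G)|$, the empty graph being trivial. If there is no root, pull a vertex of the outer face to the axis and prescribe its sign arbitrarily.

Let $a$ be the rightmost root in $A$ and $b$ the leftmost root in $B$, where these exist. We claim that one of them is adjacent to at most one root. If only one of them exists, then all roots lie in one part and the claim is clear. If both exist and the claim fails, then $a$ is adjacent to a root $b'\ne b$, and $b$ is adjacent to a root $a'\ne a$. These roots lie on the axis in the order $a',a,b,b'$. Hence the edges $a'b$ and $ab'$ cross, a contradiction.

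So let $u\in\{a,b\}$ be adjacent to at most one root. If it is adjacent to a root $v$, set $s(u)=\sigma(uv)t(v)$. Otherwise set $s(u)=1$. For each non-root neighbour $w$ of $u$, set $t(w)=s(u)\sigma(uw)$. Now $\sigma(uw)=s(u)t(w)$ for every neighbour $w$ of $u$.

Delete $u$, and pull each non-root neighbour $w$ along the former edge $wu$ to its own point of the axis, close to where $u$ was. The new roots all belong to one part. By the choice of $u$, they lie to the right of the remaining old roots in $A$ and to the left of those in $B$. Thus we have a good drawing of $G-u$, with $t$ prescribed exactly on its roots. Apply induction, and put $u$ first in the order. ∎

**Lemma 3.** *Every signed bipartite planar graph has a bipartite layout after switching.*

*Proof.* Take $\prec$, $s$ and $t$ from Lemma 2, and switch by $s$. By (2), all edges from a vertex $v$ to $\prec$-earlier vertices now have the same sign, $s(v)t(v)$.

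Build a row by adding the vertices in the order $\prec$, each at one of the two ends.

- If $s(v)t(v)=+1$, add $v$ at the left end when $v\in A$, and at the right end when $v\in B$.
- If $s(v)t(v)=-1$, do the opposite.

All neighbours of $v$ lie in the other part, so every edge from $v$ to an earlier vertex obeys the layout rule. ∎

Lemmas 1 and 3 prove the bound in (a).

## 4. 2-degenerate graphs

**Lemma 4.** *Every signed 2-degenerate graph has a layout after switching.*

*Proof.* Let $w$ be a vertex of degree at most $2$. By induction, we may switch so that $G-w$ has a layout.

If all edges at $w$ have the same sign, make them negative by switching at $w$ if necessary. Then put $w$ in $A$, at the right end of the row.

Otherwise $w$ has two edges of opposite signs, and switching at $w$ exchanges these signs. So it suffices to place $w$ in such a way that the layout rule makes exactly one of its edges positive. If both neighbours are in $A$, put $w$ in $B$, anywhere between them. If not, put $w$ in $A$, immediately to the left of its rightmost neighbour in $B$. ∎

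Lemmas 1 and 4 prove the bound in (b).

## 5. Sharpness

A graph with an edge has no circular $r$-colouring with $r<2$. For the lower bounds we may therefore consider a circular $r$-colouring with $2\le r<4$. Write $r=4-2\delta$, and let $D(u,v)$ be the distance between the colours of $u$ and $v$. A negative edge $uv$ has $D(u,v)\le 1-\delta$.

**Lemma 5.** *Suppose that $x'$ and $y'$, possibly equal, are each joined to $x$ by a negative edge and to $y$ by a positive edge. Then $D(x',y')\le D(x,y)-\delta$.*

*Proof.* After a rotation and a reflection, $x$ has colour $0$ and $y$ has colour $d=D(x,y)$. By the negative edge, the colour of $x'$ has a real representative $c$ with $|c|\le1-\delta$. By the positive edge, $|c-d|\ge1$. Since $c-d<1$, this forces $c\le d-1$. Thus $c$ lies in the interval $[\delta-1,\,d-1]$, which has length $d-\delta$. The same holds for $y'$. ∎

For $m\ge1$, let $H_m$ have the vertices $x_i,y_i$ for $0\le i\le m$, all distinct except that $x_m=y_m$. For $1\le i\le m$, join each vertex of $\{x_i,y_i\}$ negatively to $x_{i-1}$ and positively to $y_{i-1}$. Then $H_m$ has $2m+1$ vertices. Since $D(x_m,y_m)=0$, applying Lemma 5 $m$ times gives
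$$
m\delta\le D(x_0,y_0). \tag{3}
$$
Up to switching, the following two extensions of $H_m$ are the examples of [5].

**Case (a).** Add a vertex $z$ joined negatively to $x_0$ and $y_0$. The resulting graph has $2m+2$ vertices. It is bipartite by the parity of the index, with $z$ counted as odd.

It is also planar. Put $z$ at the origin, and put $x_i,y_i$ at $(\pm(i+1),0)$ for even $i$ and at $(0,\pm(i+1))$ for odd $i$, using just one of the two points when $i=m$. Draw the edges straight. In each quadrant both intercepts of the edges are nondecreasing in $i$, so no two edges cross.

By (3) and the triangle inequality through $z$, we have $m\delta\le2(1-\delta)$. Hence
$$r=4-2\delta\ge 4-\frac4{m+2}.$$
This is the bound in (a) for $n=2m+2$. Adding an isolated vertex covers $n=2m+3$.

**Case (b).** Add instead a negative edge $x_0y_0$. The resulting graph is 2-degenerate, since each vertex has at most two earlier neighbours in the order $x_0,y_0,x_1,y_1,\dots,x_m$. By (3), we have $m\delta\le1-\delta$. Hence
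$$r=4-2\delta\ge4-\frac2{m+1}.$$
This is the bound in (b) for $n=2m+1$. Adding an isolated vertex covers $n=2m+2$.

The remaining cases are $n\in\{2,3\}$ in (a) and $n=2$ in (b). There the bound is $2$, and a graph with a single edge attains it. This completes the proof of the Theorem. ∎

## References

1. D. I. Bernstein, *Completion of tree metrics and rank 2 matrices*, Linear Algebra Appl. 533 (2017); arXiv:1612.06797.
2. S. Felsner, C. Huemer, S. Kappes and D. Orden, *Binary labelings for plane quadrangulations and their relatives*, Discrete Math. Theor. Comput. Sci. 12 (2010); arXiv:math/0612021.
3. H. de Fraysseix, P. Ossona de Mendez and J. Pach, *A left-first search algorithm for planar graphs*, Discrete Comput. Geom. 13 (1995), 459–468.
4. A. Frank and Z. Király, *Graph orientations with edge-connection and parity constraints*, Combinatorica 22 (2002), 47–70.
5. F. Kardoš, J. Narboni, R. Naserasr and Z. Wang, *Circular $(4-\epsilon)$-coloring of some classes of signed graphs*, arXiv:2107.12126 (2021).
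6. J. Li, R. Naserasr, Z. Wang and X. Zhu, *Circular flows in mono-directed signed graphs*, J. Graph Theory 106 (2024), 686–710.
7. R. Naserasr, *Jaeger conjecture and Jaeger-Zhang conjecture*, arXiv:2611.08862 (2026).
8. R. Naserasr, Z. Wang and X. Zhu, *Circular chromatic number of signed graphs*, Electron. J. Combin. 28(2) (2021), P2.44.
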